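\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.11in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\ds}{\frac{{\rm d}}{{\rm d}s}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[A summation-by-parts approach to hydrodynamic limits]{A
summation-by-parts approach to hydrodynamic limits of interacting
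particle systems in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Menegaki and Mouhot announced a hydrodynamic limit in Wasserstein
distance, uniform in time and with rate $N^{-1/8}$, for the
one-dimensional zero-range and Ginzburg-Landau processes. We give a
short proof, which yields the rate $N^{-1/2}$ and needs no time average.
It rests on a one-site integration by parts and one summation by parts
along the lattice. No mesoscopic scale, spectral gap or equivalence of
ensembles is used. For non-convex Ginzburg-Landau potentials we show that
the contraction property invoked in the original argument fails. In that
case we obtain the same rate, but with the initial error measured in
relative entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{The general method}

We study how fast the law of a conservative particle system on $N$ sites
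approaches the local Gibbs measure built on the solution of its limit
equation. The models are the zero-range process (ZRP) and the
Ginzburg-Landau process with Kawasaki dynamics (GLK), in dimension one
and in the parabolic scaling. For the qualitative theory we refer
to~\cite{GPV88,Yau91,KL99}. The convex GLK was analysed down to the scale
of fluctuations in~\cite{CY92}, and rates in $H^{-1}$ for non-convex
potentials were obtained in~\cite{DMOW18}, following~\cite{GOVW09}. These
works rely on logarithmic Sobolev inequalities. Menegaki and
Mouhot~\cite{MM22} proposed a consistency-stability method in Wasserstein
distance, with rate $N^{-1/8}$ for both models. Its detailed version with
Marahrens~\cite{MMM24} treats the ZRP and reaches $N^{-1/6+\varepsilon}$
in dimension one. To prove consistency, \cite{MM22} cuts the lattice into
mesoscopic boxes, and then uses the spectral gap of the canonical
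measures, the equivalence of ensembles, and a coupling of canonical
measures with different masses.

We replace all of this by one observation. The local Gibbs measure fails
to solve the forward equation by a \emph{first-order} operator
$\sum_x w_xD_x$, whose coefficients $w_x$ are bounded, independent and
almost centred. Their partial sums are of size $\sqrt N$, and after a
summation by parts the Dirichlet form absorbs them.

Several ingredients are borrowed. The framework, and the idea of using
the dissipation of the evolved test function, come from~\cite{MM22}. The
one-site integration by parts is the classical Stein kernel
identity~\cite{Ste86,CP89}. Trading a sum of centred variables for a
current, in order to avoid the spectral gap, is an idea
of~\cite{GJS17,JM18}. Section~\ref{sec:glk} follows Yau's relative entropy
method~\cite{Yau91}, in the sharp form that Jara and Menezes~\cite{JM18}
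gave it for exclusion processes. Our contribution is the use of Stein
kernels to make such a direct argument work for nonlinear rates and
potentials.

We recover the abstract theorem of~\cite{MM22}, its ZRP theorem, and its
GLK theorem for convex potentials, the last two in a stronger form. For
non-convex potentials we prove its consistency estimate, but \emph{not}
its bound for arbitrary initial laws. The proof of that bound
in~\cite{MM22} uses a stability property which is false; see
Remark~\ref{rem:nonconvex}.

\subsection{Set up and notation}

Let $\T_N=\Z/N\Z$, $\T=\R/\Z$ and $\sX_N=\sX^{\T_N}$, where $\sX=\N$ (ZRP)
or $\sX=\R$ (GLK). A Markov process on $\sX_N$ with generator $\cL_N$,
which includes the time scaling, has law $\mu^N_t$ at time $t$. We write
$[\Phi]_{\Lip}$ for the Lipschitz constant of $\Phi:\sX_N\to\R$ in the
distance $N^{-1}\sum_x|\eta_x-\zeta_x|$. On the set $P_1(\sX_N)$ of laws
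with a first moment we use the Wasserstein distance and the
(unnormalised) relative entropy
\[
\|\mu-\nu\|_{\Lip^*}:=\sup_{[\Phi]_{\Lip}\le1}\langle\Phi,\mu-\nu\rangle,
\qquad
H(\mu|\nu):=\int\log\frac{{\rm d}\mu}{{\rm d}\nu}\dd\mu .
\]
The constants $c,C>0$, and those hidden in $\lesssim$, depend only on the
model and on the initial profile $f_0$. They never depend on $N$, $t$ or
$\mu^N_0$.

\subsection{Abstract assumptions}

We recall the setting of~\cite{MM22}.
\smallskip

\noindent\textbf{(H0) Local equilibrium structure.} There are one-site
laws $n_\lambda$ whose tensor powers are invariant, and a map $\sigma$
such that $n_{\sigma(\rho)}$ has mean $\rho$. The \emph{local Gibbs
measure} of a profile $f$ is
$\vartheta^N_f:=\bigotimes_x n_{\sigma(f(x/N))}$.
\smallskip

\noindent\textbf{(H1) Microscopic stability.} One has
$[e^{t\cL_N}\Phi]_{\Lip}\le[\Phi]_{\Lip}$ for all $\Phi$ and $t\ge0$.
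\smallskip

\noindent\textbf{(H2) Macroscopic stability.} The limit equation has a
solution $f_t$ on $[0,T_m)$, whose size in a suitable norm is denoted by
$R(t)$.
\smallskip

\noindent\textbf{(H3) Consistency.} The error
\[
\cE_N(t):=\sup_{[\Phi]_{\Lip}\le1}
\Big(\langle e^{t\cL_N}\Phi,\vartheta^N_{f_0}\rangle
-\langle\Phi,\vartheta^N_{f_t}\rangle\Big)
\]
satisfies $\frac1T\int_0^T\cE_N(t)\dd t\le\epsilon(N)\int_0^TR(t)\dd t$
for $0<T<T_m$, with $\epsilon(N)\to0$.
\smallskip

In~\cite{MM22} the expression under the supremum is written as the
Duhamel integral
$-\int_0^t\ds\langle e^{(t-s)\cL_N}\Phi,\vartheta^N_{f_s}\rangle\dd s$.
We take the supremum before averaging in $t$, as the deduction made there
also requires.

\subsection{The abstract result}

\begin{theorem}[{\cite[Theorem~1.1]{MM22}}]\label{thm:main}
Assume {\bf (H0)--(H2)} and $\mu^N_0\in P_1(\sX_N)$. Then for $t<T_m$
\begin{equation}\label{eq:abstract}
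\|\mu^N_t-\vartheta^N_{f_t}\|_{\Lip^*}\le\cE_N(t)
+\|\mu^N_0-\vartheta^N_{f_0}\|_{\Lip^*}.
\end{equation}
Under {\bf (H3)}, the average of the left-hand side over $[0,T]$ is
therefore at most
$\epsilon(N)\int_0^TR+\|\mu^N_0-\vartheta^N_{f_0}\|_{\Lip^*}$.
\end{theorem}

This statement is a triangle inequality, valid in any dimension. The real
task is to estimate $\cE_N$. For both models we shall prove
$\sup_{t\ge0}\cE_N(t)\lesssim N^{-1/2}$, and then
use~\eqref{eq:abstract} directly.

\section{Concrete applications}

\subsection{The ZRP}

Let $p$ be a probability on $\Z\setminus\{0\}$ with $\sum_z zp(z)=0$ and
$\sum_z|z|^{5/2}p(z)<\infty$. (The Taylor expansion in~\cite{MM22}
implicitly uses a third moment.) We assume neither symmetry nor
irreducibility. With $(e_x)$ the canonical basis, the generator is
\[
\cL_NF(\eta):=N^2\sum_{x\in\T_N}\sum_{z\in\Z}p(z)g(\eta_x)
\big[F(\eta-e_x+e_{x+z})-F(\eta)\big].
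\]
Property {\bf (H0)} holds with
$n_\lambda(k)=Z(\lambda)^{-1}\lambda^k/(g(1)\cdots g(k))$, and the limit
equation is
\begin{equation}\label{eq:pde}
\partial_tf=\frac a2\,\partial_u^2[\sigma(f)],\qquad a:=\sum_zz^2p(z).
\end{equation}
(The factor $\frac12$, omitted in~\cite{MM22}, is restored
in~\cite{MMM24}.) The hypothesis on the rate is that of~\cite{MM22}.
\smallskip

\noindent{\bf (HZRP)} The function $g:\N\to\R_+$ is Lipschitz and
non-decreasing, $g(0)=0<g(1)$, and $\inf_k[g(k+n_0)-g(k)]>0$ for some
integer $n_0$.

\begin{theorem}[Hydrodynamic limit for the ZRP]\label{thm:zrp}
Assume {\bf (HZRP)}. Let $f_t$ solve~\eqref{eq:pde} with $f_0\in C^3(\T)$
and $f_0>0$. Then for all $N\ge1$ and $\mu_0^N\in P_1(\sX_N)$,
\begin{equation}\label{eq:result}
\sup_{t\ge0}\|\mu^N_t-\vartheta^N_{f_t}\|_{\Lip^*}
\le CN^{-\frac12}+\|\mu^N_0-\vartheta^N_{f_0}\|_{\Lip^*}.
\end{equation}
\end{theorem}

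\subsection{The GLK}

With $\nabla_x:=\partial_{\eta_x}-\partial_{\eta_{x+1}}$, the generator is
\[
\cL_N:=N^2\sum_{x\in\T_N}\Big(\nabla_x^2
-\big[V'(\eta_x)-V'(\eta_{x+1})\big]\nabla_x\Big).
\]
Property {\bf (H0)} holds with
$n_\lambda(r)=Z(\lambda)^{-1}e^{\lambda r-V(r)}$, and the limit equation
is~\eqref{eq:pde} with $a=2$. Other normalisations amount to a linear
change of time. We again keep the hypothesis of~\cite{MM22}.
\smallskip

\noindent{\bf (HGLK)} $V=V_0+V_1$ is of class $C^2$, with
$V_0''\ge\kappa>0$ and $V_1\in W^{1,\infty}(\R)$.

\begin{theorem}[Hydrodynamic limit for the GLK]\label{thm:glk}
Assume {\bf (HGLK)}. Let $f_t$ solve~\eqref{eq:pde} with $a=2$ and
$f_0\in C^3(\T)$. Let $N\ge1$ and $\mu_0^N\in P_1(\sX_N)$.
\begin{enumerate}
\item[(i)] If $V$ is convex, then~\eqref{eq:result} holds.
\item[(ii)] Whether or not $V$ is convex,
\[
\sup_{t\ge0}\|\mu^N_t-\vartheta^N_{f_t}\|_{\Lip^*}\lesssim
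N^{-\frac12}\Big(1+H(\mu^N_0|\vartheta^N_{f_0})\Big)^{\frac12}.
\]
In particular $\sup_{t\ge0}\cE_N(t)\lesssim N^{-1/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:nonconvex}
In~\cite[Theorem~2.2]{MM22}, the time-averaged form of~\eqref{eq:result},
with rate $N^{-1/8}$ and up to a multiplicative constant, is stated for
every $V$ satisfying {\bf (HGLK)}. It is derived from {\bf (H1)}, and we
show in Section~\ref{sec:glk-h1} that {\bf (H1)} holds if and only if $V$
is convex. Thus~(i) covers every potential to which that method applies.
For non-convex $V$, part~(ii) gives the announced bound whenever
$H(\mu^N_0|\vartheta^N_{f_0})\lesssim N^{3/4}$. We do not know whether it
holds for all $\mu_0^N\in P_1(\sX_N)$.
\end{remark}

\section{The abstract strategy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $[\Phi]_{\Lip}\le1$, write
\[
\langle\Phi,\mu^N_t-\vartheta^N_{f_t}\rangle
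=\langle e^{t\cL_N}\Phi,\mu^N_0-\vartheta^N_{f_0}\rangle
+\Big(\langle e^{t\cL_N}\Phi,\vartheta^N_{f_0}\rangle
-\langle\Phi,\vartheta^N_{f_t}\rangle\Big),
\]
and apply {\bf (H1)} to the first term.
\end{proof}

We now prepare two elementary facts, common to both models. Let
$\rho\in I:=[\min f_0,\max f_0]$, an interval which contains the range of
$f_t$ by the maximum principle. Put $n:=n_{\sigma(\rho)}$. For the ZRP,
{\bf (HZRP)} gives $g(j)\ge cj$, and hence
\begin{equation}\label{eq:tail-zrp}
n(k+i)\le n(k)\,C^i\frac{k!}{(k+i)!}\qquad(k,i\in\N).
\end{equation}
For the GLK, the bound $V_0'(r)\ge V_0'(0)+\kappa r$ for $r\ge0$ and the
boundedness of $V_1$ give
\begin{equation}\label{eq:tail-glk}
n(r+y)\lesssim n(r)\,e^{Cy-\kappa ry-\kappa y^2/2}\qquad(r,y\ge0),
\end{equation}
and the mirror estimate holds on the negative half-line. So $n$ has
Poisson tails in the first case and Gaussian tails in the second,
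uniformly in $\rho\in I$.

In both cases $(n_\lambda)$ is an exponential family. Therefore $\sigma$
is smooth with $\sigma'>0$ on $I$, the variance $\chi(\rho)$ of $n$ is
bounded above and below on $I$, and
\[
\partial_\rho\log n_{\sigma(\rho)}(r)=\beta(r):=\frac{r-\rho}{\chi(\rho)} .
\]
Define a derivative $D$ and the normalised \emph{Stein kernel} $\psi$ by
\begin{align*}
DF(k)&:=F(k+1)-F(k),&\psi(k)&:=\frac1{n(k)}\sum_{j>k}\beta(j)n(j)&&\text{(ZRP)},\\
DF(r)&:=F'(r),&\psi(r)&:=\frac1{n(r)}\int_r^\infty\beta(y)n(y)\dd y&&\text{(GLK)}.
\end{align*}

\begin{lemma}\label{lem:stein}
One has $0\le\psi\lesssim1$ and $\langle\psi,n\rangle=1$. If $F$ and $DF$
have polynomial growth, then
\begin{equation}\label{eq:stein}
\langle\beta F,n\rangle=\langle\psi\,DF,n\rangle .
\end{equation}
\end{lemma}

\begin{proof}
As $\beta$ is increasing and centred, $\psi\ge0$. For the ZRP,
\eqref{eq:tail-zrp} gives
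\[
\psi(k)\lesssim\sum_{i\ge1}\frac{C^i\,k!}{(k+i-1)!}
\le\sum_{i\ge1}\frac{C^i}{(i-1)!}\lesssim1 .
\]
For the GLK and $r\ge0$, \eqref{eq:tail-glk} gives
\[
\psi(r)\lesssim\int_0^\infty(1+y+r)\,e^{Cy-\kappa ry-\kappa y^2/2}\dd y
\lesssim1+\int_0^\infty re^{-\kappa ry}\dd y\lesssim1 .
\]
For $r\le0$, use $\psi(r)n(r)=-\int_{-\infty}^r\beta n$ in the same way.
Identity~\eqref{eq:stein} is a summation or integration by parts, and the
choice $F(r)=r$ gives $\langle\psi,n\rangle=1$.
\end{proof}

From now on $\E_t$ is the expectation under $\vartheta^N_{f_t}$, and
$\|\cdot\|_q$ is the corresponding $L^q$ norm. Leaving the time implicit,
we set
\[
\rho_x:=f_t(x/N),\qquad\dot\rho_x:=\partial_tf_t(x/N),\qquad
\lambda_x:=\sigma(\rho_x).
\]
We write $\beta_x$ and $\psi_x$ for the functions above, taken with
$\rho=\rho_x$ and evaluated at $\eta_x$, and $D_x$ for $D$ acting on
$\eta_x$. The second fact is the standard concentration of product
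measures.

\begin{lemma}\label{lem:conc}
If $[\Phi]_{\Lip}\le1$, then
$\E_t\,e^{\theta N(\Phi-\E_t\Phi)}\le e^{CN\theta^2}$ for $|\theta|\le1$
(ZRP), respectively for all $\theta\in\R$ (GLK). In particular
$\|\Phi-\E_t\Phi\|_4\lesssim N^{-1/2}$.
\end{lemma}

\begin{proof}
Reveal the coordinates one at a time. The martingale increments $d_x$ of
$N\Phi$ satisfy $|d_x|\le M_x:=|\eta_x|+\E_t|\eta_x|$. Since
$e^y\le1+y+y^2e^{|y|}$, the conditional expectation of $e^{\theta d_x}$
is at most $1+\theta^2\E_t[M_x^2e^{|\theta|M_x}]$. By the tail bounds,
this is at most $e^{C\theta^2}$ in the stated range of $\theta$. Multiply
over $x$. For the last claim take $\theta=\pm N^{-1/2}$.
\end{proof}

\section{Proof for the ZRP}

Theorem~\ref{thm:zrp} follows from~\eqref{eq:abstract}, property
{\bf (H1)} and Proposition~\ref{prop:zrp} below.

\subsection{Microscopic stability -- (H1)}

We use the basic coupling~\cite{Lig85}. Run the process $\eta(t)$ from
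$\eta$ and add one particle at $x$. When this extra particle is at $y$,
let it jump to $y+z$ at rate
$N^2p(z)[g(\eta_y(t)+1)-g(\eta_y(t))]\ge0$. The enlarged configuration is
a ZRP started from $\eta+e_x$, and it always differs from $\eta(t)$ by one
particle. Hence $|D_xe^{t\cL_N}\Phi|\le[\Phi]_{\Lip}/N$, which is
{\bf (H1)}.

\subsection{Macroscopic stability -- (H2)}\label{sec:h2}

Equation~\eqref{eq:pde} is uniformly parabolic for values in $I$. By
classical theory~\cite{LSU68} it has a global solution in
$C([0,\infty);C^2(\T))$, which is smooth for $t>0$. We take
$R(t):=\|\partial_u^3\sigma(f_t)\|_{L^2(\T)}$ and claim that
\begin{equation}\label{eq:R}
\int_0^\infty\big(R+R^2\big)\dd t\lesssim1 .
\end{equation}
Indeed, $q:=\partial_u\sigma(f)$ solves
$\partial_tq=\partial_u(\alpha\,\partial_uq)$ with
$\alpha:=\frac a2\sigma'(f)\ge c$. The maximum principle bounds $q$, and
hence $\partial_u\alpha$. Testing the equation against $q$ and
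$\partial_u^2q$ gives
\[
\dt\|q\|_{L^2}^2\le-c\|\partial_uq\|_{L^2}^2,\qquad
\dt\|\partial_uq\|_{L^2}^2\le-cR^2+C\|\partial_uq\|_{L^2}^2 .
\]
For $K$ large, $\mathsf e:=K\|q\|_{L^2}^2+\|\partial_uq\|_{L^2}^2$ thus
satisfies $\mathsf e'\le-cR^2$. Also $\mathsf e\lesssim R^2$, because $q$
and $\partial_uq$ have mean zero. So
$(e^{\varepsilon t}\mathsf e)'\le-\frac c2e^{\varepsilon t}R^2$ for a
small $\varepsilon>0$. Hence
$\int_0^\infty e^{\varepsilon t}R^2\dd t\lesssim1$, which
implies~\eqref{eq:R}.

The function $\partial_u^2\sigma(f_t)$ is bounded by $R(t)$, and it is
$\frac12$-H\"older with constant $R(t)$. With
$(A_N\lambda)_x:=N^2\sum_zp(z)(\lambda_{x-z}-\lambda_x)$, Taylor's formula
therefore gives
\[
|\dot\rho_x|\lesssim R,\qquad
|\dot\rho_x-(A_N\lambda)_x|\lesssim RN^{-\frac12}.
\]
The central objects of the proof are the random variables
\begin{equation}\label{eq:w}
w_x:=\dot\rho_x\psi_x-(A_N\lambda)_x .
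\end{equation}
They are independent under $\vartheta^N_{f_t}$. By Lemma~\ref{lem:stein},
$|w_x|\lesssim R$ and $|\E_tw_x|\lesssim RN^{-1/2}$. By Hoeffding's
inequality, the sum $S$ of the $w_x$ over any fixed set of sites satisfies
\begin{equation}\label{eq:S}
\E_t\exp\Big(\frac{S^2}{CNR^2}\Big)\le2,
\qquad\text{and so}\qquad\|S\|_4\lesssim R\sqrt N .
\end{equation}
(If $R=0$ then $w=0$, and we read $0/0$ as $0$.)

\subsection{Consistency estimate -- (H3)}

\begin{proposition}\label{prop:zrp}
For the ZRP, $\sup_{t\ge0}\cE_N(t)\lesssim N^{-1/2}$.
\end{proposition}

\begin{proof}
Fix $t$ and $\Phi$ with $[\Phi]_{\Lip}\le1$. For $s\in[0,t]$ put
\[
\Phi_s:=e^{(t-s)\cL_N}\Phi,\qquad m(s):=\E_s\Phi_s,\qquad
\Psi_s:=\Phi_s-m(s).
\]
We must bound $m(0)-m(t)$. By {\bf (H1)} and Lemma~\ref{lem:conc},
$|D_x\Phi_s|\le1/N$ and $\|\Psi_s\|_4\lesssim N^{-1/2}$. The dynamics is a
finite chain on each level set of the mass, and all the functions below
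have polynomial growth. We may therefore differentiate under $\E_s$.

\smallskip\noindent\emph{Step 1: the residual.} Since
$g(k+1)n_\lambda(k+1)=\lambda n_\lambda(k)$, we have
\begin{equation}\label{eq:shift}
\E_s[g(\eta_x)F(\eta)]=\lambda_x\E_s[F(\eta+e_x)].
\end{equation}
Using this identity and then~\eqref{eq:stein}, we find for a fixed $F$
\begin{align*}
\E_s[\cL_NF]&=N^2\sum_{x,z}p(z)\lambda_x\E_s[D_{x+z}F-D_xF]
=\sum_x(A_N\lambda)_x\E_s[D_xF],\\
\ds\E_s[F]&=\sum_x\dot\rho_x\E_s[\beta_xF]
=\sum_x\dot\rho_x\E_s[\psi_xD_xF].
\end{align*}
For a time-dependent $F_s$ it follows that
\begin{equation}\label{eq:residual}
\ds\E_s[F_s]=\E_s[(\partial_s+\cL_N)F_s]+\cR_s(F_s),\qquad
\cR_s(F):=\sum_x\E_s[w_xD_xF].
\end{equation}

\smallskip\noindent\emph{Step 2: summation by parts.} Fix $k$ with
$p(k)>0$. (On a first reading take $k=1$.) Put $\nabla_x:=D_x-D_{x+k}$ and
\[
\cD(s):=N^2\sum_x\E_s\big[(\nabla_x\Phi_s)^2\big].
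\]
The map $x\mapsto x+k$ splits $\T_N$ into at most $|k|$ cycles. On a cycle
$x_1,\dots,x_\ell$, set $S_{x_j}:=w_{x_1}+\dots+w_{x_j}$. Then
\[
\sum_{j=1}^\ell w_{x_j}D_{x_j}F
=\sum_{j=1}^\ell S_{x_j}\nabla_{x_j}F+S_{x_\ell}D_{x_1}F .
\]
Suppose that $|\nabla_xF|\le Y|\nabla_x\Phi_s|$ and $|D_xF|\le Y/N$ for
all $x$, for some function $Y$. H\"older's inequality and~\eqref{eq:S}
give
\begin{equation}\label{eq:key}
|\cR_s(F)|\lesssim R\sqrt N\,\|Y\|_4
\Big(\sum_x\|\nabla_x\Phi_s\|_2+\frac1N\Big)
\le R\,\|Y\|_4\big(\sqrt{\cD}+N^{-\frac12}\big).
\end{equation}

\smallskip\noindent\emph{Step 3: the variance, then the mean.} First take
$F_s=\Psi_s^2$ in~\eqref{eq:residual}. Since
$\partial_s\Phi_s=-\cL_N\Phi_s$ and $\E_s\Psi_s=0$,
identity~\eqref{eq:shift} gives
\begin{align*}
\E_s[(\partial_s+\cL_N)\Psi_s^2]
&=\E_s[\cL_N\Phi_s^2-2\Phi_s\cL_N\Phi_s]\\
&=N^2\sum_{x,z}p(z)\lambda_x\E_s\big[(D_{x+z}\Phi_s-D_x\Phi_s)^2\big]
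\ge c\,\cD .
\end{align*}
Here we used $\lambda_x\ge\sigma(\min f_0)>0$. Factoring the differences
of squares shows that~\eqref{eq:key} applies to $\Psi_s^2$ with
$Y=2|\Psi_s|+2/N$, for which $\|Y\|_4\lesssim N^{-1/2}$. Hence
\[
\ds\E_s[\Psi_s^2]\ge c\,\cD-CRN^{-\frac12}\big(\sqrt\cD+N^{-\frac12}\big)
\ge\frac c2\,\cD-\frac CN\big(R+R^2\big).
\]
We integrate and use~\eqref{eq:R} and $\E_t[\Psi_t^2]\lesssim1/N$, which
gives $\int_0^t\cD\dd s\lesssim1/N$.

Now take $F_s=\Phi_s$ in~\eqref{eq:residual}. Then $m'=\cR_s(\Phi_s)$, and
\eqref{eq:key} applies with $Y=1$. By the Cauchy-Schwarz inequality
and~\eqref{eq:R},
\[
|m(t)-m(0)|\lesssim\int_0^tR\big(\sqrt\cD+N^{-\frac12}\big)\dd s
\lesssim N^{-\frac12}.\qedhere
\]
\end{proof}

\section{Proof for the GLK}\label{sec:glk}

The process solves
\[
{\rm d}\eta_x=N^2\big[V'(\eta_{x+1})+V'(\eta_{x-1})-2V'(\eta_x)\big]\dd t
+\sqrt2\,N({\rm d}B_x-{\rm d}B_{x-1}),
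\]
with independent Brownian motions $B_x$. On each hyperplane of constant
mass this is a gradient diffusion, whose potential $\sum_xV(\eta_x)$ is
the sum of a convex and a Lipschitz function. We use the standard facts
that it does not explode, that it preserves $P_1(\sX_N)$, and that it is
symmetric in $L^2(\nu)$ for $\nu:=n_0^{\otimes\T_N}$. Its Dirichlet form
is the closure of $N^2\sum_x\int(\nabla_xF)^2\dd\nu$ on $C_c^\infty$.

\subsection{Microscopic stability -- (H1)}\label{sec:glk-h1}

Let $V$ be convex, and drive two solutions $\eta,\zeta$ by the same noise.
Then $v_x:=V'(\eta_x)-V'(\zeta_x)$ satisfies
$v_x\operatorname{sgn}(\eta_x-\zeta_x)=|v_x|$. So for almost every $t$
\[
\dt\sum_x|\eta_x-\zeta_x|\le
N^2\sum_x\big(|v_{x+1}|+|v_{x-1}|-2|v_x|\big)=0,
\]
which proves {\bf (H1)}.

Conversely, suppose that $V'(r)>V'(r')$ for some $r<r'$, and let $N\ge2$.
Choose $\Phi\in C_c^\infty$ with $[\Phi]_{\Lip}=1$ which equals $\eta_1/N$
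near the points $re_1$ and $r'e_1$. As $t\downarrow0$,
\[
e^{t\cL_N}\Phi(r'e_1)-e^{t\cL_N}\Phi(re_1)
=\frac{r'-r}N+2Nt\big[V'(r)-V'(r')\big]+o(t).
\]
Thus $[e^{t\cL_N}\Phi]_{\Lip}>1$ for small $t>0$, and {\bf (H1)} fails.

\subsection{Macroscopic stability -- (H2)}

Section~\ref{sec:h2} applies word for word with the weights $p(\pm1)=1$.
So $(A_N\lambda)_x=N^2(\lambda_{x+1}+\lambda_{x-1}-2\lambda_x)$, and
\eqref{eq:R} and~\eqref{eq:S} hold for the variables~\eqref{eq:w}. We
label the sites $1,\dots,N$ and put $S_x:=\sum_{y\le x}w_y$.

\subsection{Consistency estimate -- (H3)}

Since {\bf (H1)} may fail, we perform the summation by parts on the
entropy instead of the variance.

\begin{proposition}\label{prop:glk}
Under {\bf (HGLK)}, the entropy $H(t):=H(\mu^N_t|\vartheta^N_{f_t})$
satisfies $\sup_{t\ge0}H(t)\lesssim1+H(0)$.
\end{proposition}

\begin{proof}
Let $F_t$ and $G_t$ be the densities of $\mu^N_t$ and $\vartheta^N_{f_t}$
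with respect to $\nu$. We may assume $H(0)<\infty$, and in fact that $F_0$
is bounded above and away from zero. Otherwise we normalise
$\min(F_0,j)+1/j$ and let $j\to\infty$, using dominated convergence at
time $0$ and the lower semicontinuity of the entropy at time $t$. Then
$F_t$ obeys the same bounds as $F_0$, and for $t>0$ it lies in the domain
of $\cL_N$. Both $\log F_t$ and the affine function $\log G_t$ lie in the
domain of the Dirichlet form.

\smallskip\noindent\emph{Step 1: entropy production.} Put $h:=F_t/G_t$ and
$\xi_x:=\nabla_x\log h$. Then
$\nabla_xF_t=(\xi_x+\lambda_x-\lambda_{x+1})F_t$ and
$\partial_t\log G_t=\sum_x\dot\rho_x\beta_x$, so that
\begin{equation}\label{eq:yau}
H'=-\sum_x\big\langle N^2\xi_x^2+N^2(\lambda_x-\lambda_{x+1})\xi_x
+\dot\rho_x\beta_x,\ \mu^N_t\big\rangle .
\end{equation}
The quantity $N^2(\lambda_x-\lambda_{x+1})$ differs from
$-\sum_{y\le x}(A_N\lambda)_y$ by a constant. As $\sum_x\xi_x=0$, we may
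replace the former by the latter in~\eqref{eq:yau}.

\smallskip\noindent\emph{Step 2: summation by parts.} To avoid a boundary
term, we replace $\dot\rho_x$ by
\[
b_x:=\frac1N\sum_y(\dot\rho_x-\dot\rho_y)\psi_y
=\dot\rho_x+\frac{\dot\rho_xU-S_N}N,\qquad U:=\sum_y(\psi_y-1).
\]
The second expression uses $\sum_y(A_N\lambda)_y=0$. The first shows that
$b_x$ does not depend on $\eta_x$ and, by antisymmetry, that
$\sum_xb_x\psi_x=0$. With $K_x:=\sum_{y\le x}b_y\psi_y$, so that $K_N=0$,
identity~\eqref{eq:stein} gives
\[
\sum_x\langle b_x\beta_x,\mu^N_t\rangle
=\sum_x\E_t[b_x\psi_xD_xh]
=\sum_x\E_t[K_x\nabla_xh]
=\sum_x\langle K_x\xi_x,\mu^N_t\rangle .
\]
More precisely, this computation proves
\[
\sum_x\int b_x\beta_xF\dd\nu
=\sum_x\int K_x\big[\nabla_xF-(\lambda_x-\lambda_{x+1})F\big]\dd\nu
\]
for $F\in C_c^\infty$. The identity extends to $F_t$ by density, because
$b_x$ and $K_x$ are bounded and $\beta_x\in L^2(\nu)$. Inserting it
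in~\eqref{eq:yau}, we obtain
\begin{equation}\label{eq:yau2}
H'=\Big\langle Q-\sum_x\big(N^2\xi_x^2+J_x\xi_x\big),\ \mu^N_t\Big\rangle
\le\Big\langle Q+\frac1{4N^2}\sum_xJ_x^2,\ \mu^N_t\Big\rangle,
\end{equation}
where
\begin{align*}
J_x&:=K_x-\sum_{y\le x}(A_N\lambda)_y
=S_x+\frac1N\sum_{y\le x}(\dot\rho_yU-S_N)\psi_y,\\
Q&:=\sum_x(b_x-\dot\rho_x)\beta_x
=\frac1N\Big(U\sum_x\dot\rho_x\beta_x-S_N\sum_x\beta_x\Big).
\end{align*}
In particular $|J_x|\lesssim|S_x|+|S_N|+R|U|$.

\smallskip\noindent\emph{Step 3: Gronwall's lemma.} Let $X$ be any of
$S_x/R$, $U$, $\sum_x\beta_x$ and $\sum_x\dot\rho_x\beta_x/R$. Then
$\E_t\,e^{X^2/(CN)}\le2$. This follows from~\eqref{eq:S} for the first
variable, from Hoeffding's inequality for the second, and from
Lemma~\ref{lem:conc} for the last two. The entropy inequality
\begin{equation}\label{eq:entropy}
\langle\varphi,\mu^N_t\rangle\le H(t)+\log\E_t\,e^{\varphi}
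\end{equation}
then gives $\langle X^2,\mu^N_t\rangle\lesssim N(1+H)$.
Hence~\eqref{eq:yau2} yields $H'\lesssim(R+R^2)(1+H)$, and we conclude
by~\eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glk}]
We pass from entropy to transport by the usual
argument~\cite{Mar86,BG99}. For $[\Phi]_{\Lip}\le1$ and $\theta>0$,
\eqref{eq:entropy} and Lemma~\ref{lem:conc} give
\[
\theta N\langle\Phi,\mu^N_t-\vartheta^N_{f_t}\rangle\le H(t)+CN\theta^2 .
\]
Optimising in $\theta$, we get
$\|\mu^N_t-\vartheta^N_{f_t}\|_{\Lip^*}\lesssim\sqrt{H(t)/N}$, and the
bound in~(ii) follows from Proposition~\ref{prop:glk}. For
$\mu^N_0=\vartheta^N_{f_0}$ it reads
$\sup_{t\ge0}\cE_N(t)\lesssim N^{-1/2}$. When $V$ is convex, {\bf (H1)}
holds, and~\eqref{eq:abstract} gives~(i).
\end{proof}

\end{document}
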